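\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\two}{\mathbf{2}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\SDL}{\mathsf{SDL}}
\newcommand{\LPS}{\mathsf{LPS}}
\newcommand{\Sh}{\mathsf{Sh}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of non-commutative Priestley duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva showed that left-handed
strongly distributive skew lattices with zero are dual to globally supported
sheaves over local Priestley spaces. We give a short and elementary proof.

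The proof rests on one observation. If the domains of a skew lattice of partial
functions are the compact open downsets of the space, then it contains every
function which has such a domain and belongs to it locally. A single term does
the patching. The dual sheaf can therefore be read off from any representation
by partial functions over the spectrum, without constructing stalks or an
\'etal\'e space.
\end{abstract}

\maketitle

\section{Introduction}

A skew lattice \cite{L1} has a meet and a join which need not be commutative.
The example to keep in mind is the set of partial functions between two sets.
There the meet $a\wedge b$ is $a$ cut down to the domain of $b$, and the join
$a\vee b$ is the result of writing $b$ over $a$. Leech \cite{L2} proved that
the subalgebras of these examples are, up to isomorphism, the left-handed
strongly distributive skew lattices.

Bauer, Cvetko-Vah, Gehrke, van Gool and Kudryavtseva \cite{BCGGK} sharpened
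this embedding theorem to a duality: \emph{such a skew lattice with zero
consists of all the sections, over compact open downsets, of a sheaf on a local
Priestley space}, and its proper homomorphisms come from morphisms of sheaves.
Their theorem contains Priestley duality \cite{P} and extends the dualities for
skew Boolean algebras of \cite{BCV,K}; see also \cite{KL}. Its proof describes
each stalk by an explicit relation, verifies that this relation is a
congruence, and topologizes the union of the stalks. Two inductions over finite
covers, in which the hypothesis is applied to a new cover for each member of
the old one, then show that every section comes from exactly one element
\cite[Lemmas 7.3 and 7.5]{BCGGK}. Berger and Gehrke \cite{BG}, working with
bounded lattice reflections, gave a second proof. They establish a duality
between distributive bands and sheaves on spectral spaces, identify the skew
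lattices with algebras for the patch monad, and prove a monadicity theorem.
Cvetko-Vah, Hemelaer and Le Bruyn \cite{CHL} carried the method of
\cite{BCGGK} over to non-commutative frames.

We show that Leech's embedding is only one formula away from the representation
by sheaves. Let $a,b,c,d$ be partial functions with $\dom d\subseteq\dom b$,
and suppose that $a$ is defined on $K=\dom d\setminus\dom c$. Then
\begin{equation}\label{eq:term}
b\vee(a\wedge d)\vee(b\wedge c)
\end{equation}
\emph{equals $a$ on $K$ and $b$ everywhere else}: the second term writes $a$
over $b$, and the third puts $b$ back on $\dom c$. Sets like $K$ form a basis
of a local Priestley space. So we can correct a function on one basic open set
without disturbing it elsewhere, and by compactness finitely many corrections,
made in any order, produce any given section.

This argument never looks at the values of the functions. Hence \emph{any}
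representation by partial functions with the right domains will serve, and the
dual sheaf is just the sheaf of functions which lie locally in the image. There
is no congruence to be guessed and checked, no \'etal\'e space, and no monad.
Injectivity is part of the representation, and \eqref{eq:term} gives
surjectivity.

The use of \eqref{eq:term}, and the shortcut it allows, are our contribution.
The other ingredients are known, and we prove them in full so that the length
of the whole argument can be seen. Separation by primitive quotients is due to
Leech (\cite{L2}, \cite[Theorem 2.6.12]{L3}). We derive it from the axioms by
his method of attaching two congruences to an element, which is the classical
one for distributive lattices \cite{Bi}. For morphisms we use the equational
test for equality of germs from \cite[Lemma 5.1]{BCGGK}, and extend
homomorphisms through local representatives as in \cite[Section 3]{CHL}. The
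term \eqref{eq:term} is built from the update operation of \cite{BJSV}, and
assembling sections by case distinctions over clopen sets is familiar from
Boolean products \cite[IV.8]{BS} and from Bergman's work \cite{Be}. Beyond
textbook facts on sheaves and categories, we quote only commutative Priestley
duality and the existence of the lattice reflection, which is needed to define
proper homomorphisms.

Sections~\ref{s:skew} and~\ref{s:sheaves} introduce the two categories and
state the theorem (Theorem~\ref{th:main}). Section~\ref{s:functor} defines the
functor from sheaves to skew lattices, and Section~\ref{s:rep} attaches a sheaf
to a skew lattice. The proof is completed in Section~\ref{s:proof}.
Section~\ref{s:conc} recovers the stalks of \cite{BCGGK} and comments on the
support condition.

\section{The category $\SDL$ of skew lattices}\label{s:skew}

\subsection{Skew lattices}
We abbreviate $a\wedge b$ to $ab$ and let it bind more tightly than $\vee$. A
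\emph{skew lattice} (always with zero) is a set with two associative idempotent
operations $\wedge,\vee$ and an element $0$, such that $a0=0=0a$ and the
absorption laws
\[
a(a\vee b)=a\vee ab=(b\vee a)a=ba\vee a=a
\]
hold. Putting $b=0$ gives $a\vee 0=a=0\vee a$. A skew lattice is
\emph{left-handed} if $aba=ab$, and \emph{strongly distributive} if
\[
a(b\vee c)=ab\vee ac\qquad\text{and}\qquad(b\vee c)a=ba\vee ca,
\]
for all $a,b,c$. Homomorphisms preserve $\wedge$, $\vee$ and $0$.

\subsection{The lattice reflection}
Write $a\mathrel{\D}b$ when $aba=a$ and $bab=b$.

\begin{theorem}[{\cite[1.7]{L1}}]\label{th:refl}
On any skew lattice $S$ the relation $\D$ is a congruence, $S/\D$ is a lattice,
and every homomorphism from $S$ to a lattice factors through $S/\D$.
\end{theorem}

A lattice homomorphism is \emph{proper} if each element of its codomain lies
below an element of its image. A homomorphism $h\colon S\to T$ of skew lattices
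is \emph{proper} if the induced map $\bar h\colon S/\D\to T/\D$ is. Left-handed
strongly distributive skew lattices and proper homomorphisms form the category
$\SDL$.

\subsection{Primitive skew lattices and partial functions}\label{ss:partial}
For a set $W$, define operations on $P_W=W\sqcup\{0\}$ by
\begin{equation}\label{eq:prim}
tv=t,\quad t\vee v=v\quad(v\neq0),\qquad\qquad t0=0,\quad t\vee0=t.
\end{equation}
Thus a meet equals its first entry unless some entry is $0$, and a join equals
its last non-zero entry if it has one. From this description one reads off that
$P_W$ is an object of $\SDL$. The algebras isomorphic to some $P_W$ with
$W\ne\emptyset$ are called \emph{primitive}. Collapsing $W$ to a point maps
such an algebra homomorphically onto the lattice $\two=\{0,1\}$.

Reading $0$ as `undefined' identifies the power $(P_W)^X$ with the set
$\Par(X,W)$ of partial functions from $X$ to $W$, which is therefore an object
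of $\SDL$ as well. In it, $ab$ is the restriction of $a$ to $\dom a\cap\dom b$,
while $a\vee b$ equals $b$ on $\dom b$ and $a$ on $\dom a\setminus\dom b$. In
any subalgebra, $a\mathrel{\D}b$ means $\dom a=\dom b$.

\section{Sheaves over local Priestley spaces}\label{s:sheaves}

\subsection{Priestley duality without a top element}
A \emph{Priestley space} is a compact partially ordered space in which,
whenever $x\not\le y$, some clopen downset contains $y$ but not $x$. An ordered
space is a \emph{local Priestley space} if its one-point compactification, with
the new point $\ast$ placed on top, is a Priestley space. The morphisms of the
category $\LPS$ of these spaces are the maps which become continuous and
monotone on the compactifications when extended by $\ast\mapsto\ast$. Let
$\La(X)$ be the lattice of compact open downsets of $X$.

\begin{theorem}[Priestley duality \cite{P}]\label{th:priestley}
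The assignments $X\mapsto\La(X)$ and $f\mapsto f^{-1}$ form a dual equivalence
from $\LPS$ to the category of distributive lattices with zero and proper
homomorphisms. The space $X$ dual to a lattice $L$, its \emph{spectrum},
consists of the non-zero homomorphisms $L\to\two$. The map
$u\mapsto\widehat u=\{x: x(u)=1\}$ is an isomorphism $L\to\La(X)$, and the sets
$\widehat u\setminus\widehat v$ form a basis of $X$.
\end{theorem}

This is the usual duality applied to $L$ with a new top $1$ adjoined. The prime
filter $\{1\}$ is the point $\ast$, and properness says that the dual map sends
no other point to $\ast$. In a local Priestley space $X$, we call the sets
$D\setminus C$ with $C,D\in\La(X)$ \emph{basic}. As $X$ is Hausdorff, they are
compact and clopen.

\subsection{The category $\Sh(\LPS)$}
For sheaves we refer to \cite[Chapter II]{MM}. A section $s\in E(U)$ of a sheaf
of sets $E$ can be identified with the function on $U$ which sends $x$ to the
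germ of $s$ at $x$. Two sections which agree at a point then agree near it, and
a function on an open set which agrees near each point with some section is
itself a section. The sheaf has \emph{global support} if all its stalks are
non-empty, that is, if its \'etale map is surjective (see
Remark~\ref{rem:support}).

The objects of $\Sh(\LPS)$ are the pairs $(X,E)$ of a local Priestley space and
a sheaf on it with global support. A morphism $(X,E)\to(Y,F)$ is a pair
$(f,\lambda)$, with $f\colon X\to Y$ in $\LPS$ and $\lambda\colon F\to f_*E$ a
natural transformation. In other words, $\lambda$ is a family of maps
$\lambda_V\colon F(V)\to E(f^{-1}V)$, for $V\subseteq Y$ open, commuting with
restriction. The composite $(g,\mu)\circ(f,\lambda)$ consists of $gf$ and the
maps $\lambda_{g^{-1}V}\circ\mu_V$.

\subsection{Statement of the main theorem}

\begin{theorem}[{\cite[Theorem 3.7]{BCGGK}}]\label{th:main}
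There is a dual equivalence between the categories $\Sh(\LPS)$ and $\SDL$. It
sends a sheaf to the skew lattice of its sections over compact open downsets.
\end{theorem}

\section{From a sheaf to a skew lattice}\label{s:functor}

The functor is that of \cite[Section 4]{BCGGK}. For $(X,E)$ in $\Sh(\LPS)$ put
\[
E^\star=\bigsqcup_{U\in\La(X)}E(U).
\]
Given $a\in E(U)$ and $b\in E(V)$ in $E^\star$, let $ab=a|_{U\cap V}$, and let
$a\vee b$ be glued from $a|_{U\setminus V}$ and $b$, whose domains are open and
disjoint. Let $0$ be the only section over $\emptyset$. Whenever the sections
of $E$ are presented as functions, with the usual restriction maps, these are
the operations of Subsection~\ref{ss:partial}. For a morphism
$(f,\lambda)\colon(X,E)\to(Y,F)$ and $a\in F^\star$, put
$(f,\lambda)^\star(a)=\lambda_{\dom a}(a)$.

\begin{proposition}\label{prop:functor}
These assignments form a contravariant functor
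$(-)^\star\colon\Sh(\LPS)\to\SDL$. The map $\dom\colon E^\star\to\La(X)$ is
onto and identifies $E^\star/\D$ with $\La(X)$.
\end{proposition}

\begin{proof}
Taking germs presents $E^\star$ as an algebra of partial functions. So it lies
in $\SDL$, and $\D$ is the kernel of the homomorphism $\dom$. By global support
and compactness, any $U\in\La(X)$ is a finite union of clopen sets which carry
sections. Making these sets disjoint and gluing gives a section over $U$. Hence
$\dom$ is onto.

The operations are defined by restriction and gluing, which $\lambda$ respects,
and $f^{-1}$ preserves unions, intersections and differences. So
$(f,\lambda)^\star$ is a homomorphism. It induces
$f^{-1}\colon\La(Y)\to\La(X)$, and is therefore proper. Identities and
composites are preserved by definition.
\end{proof}

\section{From a skew lattice to a sheaf}\label{s:rep}

Fix an object $S$ of $\SDL$. We represent it by partial functions on the
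spectrum of $S/\D$, and take the sheaf that these functions generate.

\subsection{Primitive quotients}

\begin{lemma}\label{lem:split}
For each $v\in S$, the maps $a\mapsto av$ and $a\mapsto a\vee v$ preserve
$\wedge$ and $\vee$. If $av=bv$ and $a\vee v=b\vee v$, then $a=b$.
\end{lemma}

\begin{proof}
The first map preserves $\vee$ by distributivity. Absorption and distributivity
give
\[
abv=(av\vee abv)\,abv=(a\vee ab)v\,abv=avabv,
\]
and this is $(av)(bv)$ because $ava=av$. So it preserves $\wedge$.

For the second map, left-handedness and absorption give
$v(b\vee v)=v(b\vee v)v=v$. Therefore
\begin{align*}
(a\vee v)\vee(b\vee v)&=a\vee v(b\vee v)\vee(b\vee v)=a\vee b\vee v,\\
(a\vee v)(b\vee v)&=a(b\vee v)\vee v(b\vee v)=ab\vee av\vee v=ab\vee v.
\end{align*}

Finally, $vb=(vb)(bv)$ by left-handedness, so $vb\vee bv=bv$ by absorption.
Hence $(t\vee v)b\vee bv=tb\vee bv$ for every $t$. If $a\vee v=b\vee v$,
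comparing $t=a$ with $t=b$ yields $ab\vee bv=b\vee bv=b$. If also $av=bv$, then
\[
a=a(a\vee v)=a(b\vee v)=ab\vee av=ab\vee bv=b.\qedhere
\]
\end{proof}

Call a congruence $\theta$ on $S$ \emph{primitive} if $S/\theta$ is primitive.

\begin{proposition}[Leech]\label{prop:sep}
Distinct elements $a,b\in S$ are separated by a primitive congruence.
\end{proposition}

\begin{proof}
By Zorn's lemma there is a congruence $\theta$ maximal among those that
separate $a$ and $b$. Let $v\neq0$ in $S/\theta$. By Lemma~\ref{lem:split},
applied to $S/\theta$, the kernels of $t\mapsto tv$ and $t\mapsto t\vee v$ are
congruences, and one of them separates $[a]_\theta$ and $[b]_\theta$. By
maximality the corresponding map is injective, and being idempotent it is the
identity. It is not the second map, which sends $0$ to $v$. So $tv=t$ for all
$t$, and $t\vee v=tv\vee v=v$. These are the rules \eqref{eq:prim}.
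\end{proof}

\subsection{Partial functions on the spectrum}
The lattice $S/\D$ inherits distributivity from $S$. Let $X$ be its spectrum.
By Theorems~\ref{th:refl} and~\ref{th:priestley}, the points of $X$ are the
non-zero homomorphisms $x\colon S\to\two$, and
$a\mapsto\widehat a=\{x:x(a)=1\}$ is a homomorphism from $S$ onto $\La(X)$.

\begin{proposition}\label{prop:rep}
For some set $W$ there is an embedding $a\mapsto s_a$ of $S$ into $\Par(X,W)$
such that $\dom s_a=\widehat a$.
\end{proposition}

\begin{proof}
Each primitive congruence $\theta$ determines a point
$x_\theta\colon S\to S/\theta\to\two$, and $x_\theta\in\widehat a$ exactly when
$[a]_\theta\ne0$. Let $\Theta_x$ be the set of primitive $\theta$ with
$x_\theta=x$. Define
\[
s_a(x)=\bigl([a]_\theta\bigr)_{\theta\in\Theta_x}\qquad(x\in\widehat a),
\]
and let $W$ be the set of all these tuples. By \eqref{eq:prim}, the function
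$s_{ab}$ equals $s_a$ on its domain $\widehat a\cap\widehat b$, and
$s_{a\vee b}$ equals $s_b$ on $\widehat b$ and $s_a$ on
$\widehat a\setminus\widehat b$. As $s_0$ is empty, we have a homomorphism.

Suppose $s_a=s_b$, and let $\theta$ be primitive. If $x_\theta$ lies in
$\widehat a=\widehat b$, then $[a]_\theta$ and $[b]_\theta$ are the same
coordinate of the same tuple. Otherwise both are $0$. So $a=b$ by
Proposition~\ref{prop:sep}.
\end{proof}

\subsection{The sheaf}\label{ss:sheaf}
We now identify $S$ with its image in $\Par(X,W)$. All that we shall use is
that $S$ is a subalgebra whose set of domains is $\La(X)$. For $U\subseteq X$
open, let $E_S(U)$ be the set of functions $s\colon U\to W$ that are
\emph{locally in $S$}: each point of $U$ has a neighbourhood on which some
element of $S$ is defined and equal to $s$. The condition is local, so $E_S$ is
a sheaf. Every element of $S$ is a section, and their domains cover $X$. Hence
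$E_S$ has global support, and $S$ is a subalgebra of $E_S^\star$.

\section{Proof of the main theorem}\label{s:proof}

It suffices to show that $(-)^\star$ is full, faithful and essentially
surjective \cite[Theorem IV.4.1]{ML}. Theorem~\ref{th:main} thus follows from
the next two propositions.

\begin{proposition}\label{prop:ff}
Let $(X,E)$ and $(Y,F)$ be objects of $\Sh(\LPS)$. Every proper homomorphism
$h\colon F^\star\to E^\star$ equals $(f,\lambda)^\star$ for exactly one
morphism $(f,\lambda)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:functor} and Priestley duality, exactly one
$f\colon X\to Y$ in $\LPS$ satisfies $\dom h(a)=f^{-1}(\dom a)$ for all $a$.
It remains to extend $h$ uniquely to a natural transformation
$\lambda\colon F\to f_*E$. We regard sections as germ-valued functions, and
recall that $F$ has a section over each member of $\La(Y)$.

(a) \emph{Every germ $s(y)$ of $F$ equals $a(y)$ for some $a\in F^\star$.}
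Choose a basic set with $y\in D\setminus C\subseteq\dom s$, and glue
$s|_{D\setminus C}$ to any section over $C$. The result has domain
$D\cup C\in\La(Y)$.

(b) \emph{If $a,b\in F^\star$ are defined and equal at $f(x)$, then
$h(a)(x)=h(b)(x)$.} Indeed, $a$ and $b$ are defined and equal on a basic
neighbourhood $D\setminus C$ of $f(x)$. For any $c\in F(C)$ and $d\in F(D)$ we
then have $ad\vee c=bd\vee c$, and so
\[
h(a)h(d)\vee h(c)=h(b)h(d)\vee h(c).
\]
At $x$ the sections $h(a)$, $h(b)$, $h(d)$ are defined and $h(c)$ is not.
Evaluating there proves (b).

By (a) and (b), for $V\subseteq Y$ open, $s\in F(V)$ and $x\in f^{-1}V$ we may
define
\begin{equation}\label{eq:lambda}
\lambda_V(s)(x)=h(a)(x),\qquad\text{where $a\in F^\star$ and }a(f(x))=s(f(x)).
\end{equation}
Such an $a$ agrees with $s$ on an open neighbourhood $N$ of $f(x)$. So
$\lambda_V(s)$ agrees with $h(a)$ on the neighbourhood $f^{-1}N$ of $x$, and
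$\lambda_V(s)$ is therefore a section. Formula \eqref{eq:lambda} involves only
the germs of $s$, so $\lambda$ commutes with restriction. For $s\in F^\star$ we
can take $a=s$, so $\lambda$ extends $h$. Conversely, any natural
transformation extending $h$ sends $s|_N=a|_N$ to $h(a)|_{f^{-1}N}$, and so
satisfies \eqref{eq:lambda}.
\end{proof}

\begin{proposition}\label{prop:patch}
For every object $S$ of $\SDL$, represented as in Subsection~\ref{ss:sheaf}, we
have $S=E_S^\star$.
\end{proposition}

\begin{proof}
Let $U\in\La(X)$ and $s\in E_S(U)$. By compactness, $U$ is the union of
finitely many basic sets $K_i=D_i\setminus C_i$, $1\le i\le n$, such that some
$a_i\in S$ is defined and equal to $s$ on $K_i$. Replacing $D_i$ by
$D_i\cap U$, we may assume $D_i\subseteq U$. Choose any $b_0,c_i,d_i\in S$ with
domains $U,C_i,D_i$ respectively, and define elements of $S$ by
\[
b_i=b_{i-1}\vee a_id_i\vee b_{i-1}c_i\qquad(1\le i\le n).
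\]
Each $b_i$ has domain $U$, and its value at a point is that of the last of the
three terms defined there. This is the third term on $U\cap C_i$, the second on
$K_i$, and the first on the rest of $U$. So $b_i=s$ on $K_i$, and $b_i=b_{i-1}$
on $U\setminus K_i$. Since the $K_i$ cover $U$, we get $s=b_n\in S$.
\end{proof}

\section{Concluding remarks}\label{s:conc}

\begin{remark}
Nothing canonical is lost by starting from an arbitrary representation. By
Proposition~\ref{prop:ff}, the pair $(X,E_S)$ is determined by $S$ up to
isomorphism, and its stalks can be computed after the fact. Every germ at $x$
comes from some $a\in S$ with $x(a)=1$. Two such elements $a,b$ have the same
germ if and only if they agree on a basic neighbourhood of $x$, that is, if and
only if $ad\vee c=bd\vee c$ for some $c,d\in S$ with $x(c)=0$ and $x(d)=1$.
This is the relation with which the construction of
\cite[Section 6]{BCGGK} begins.
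\end{remark}

\begin{remark}\label{rem:support}
In \cite{BCGGK}, global support is expressed both by surjectivity of the
\'etale map and by the condition that $E(U)\neq\emptyset$ for all open $U$. The
construction there yields the first condition, which is the one we have used.
The two agree over compact $X$, but not in general. For an example in the
spirit of the skew Boolean algebra without a lattice section of \cite{BCV},
take the ordinal space $\omega_1$ with equality as its Priestley order. Let
$E(U)$ consist of the locally constant maps $g\colon U\to\omega_1$ such that
$g(\alpha)\ge\alpha$, as ordinals, for all $\alpha\in U$. All stalks are
non-empty. There is no global section, since a locally constant map on a
countably compact space has finite image. By Proposition~\ref{prop:ff},
$E^\star$ is not isomorphic to $F^\star$ for any sheaf $F$ with a global
section. So only the first condition makes $(-)^\star$ an equivalence.
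\end{remark}

\begin{thebibliography}{99}

\bibitem{BCV} A. Bauer and K. Cvetko-Vah, \emph{Stone duality for skew Boolean
algebras with intersections}, Houston J. Math. \textbf{39} (2013), 73--109.

\bibitem{BCGGK} A. Bauer, K. Cvetko-Vah, M. Gehrke, S. J. van Gool and
G. Kudryavtseva, \emph{A non-commutative Priestley duality}, Topology Appl.
\textbf{160} (2013), 1423--1438; arXiv:1206.5848.

\bibitem{BJSV} J. Berendsen, D. N. Jansen, J. Schmaltz and F. W. Vaandrager,
\emph{The axiomatization of override and update}, J. Appl. Logic \textbf{8}
(2010), 141--150.

\bibitem{BG} C. Berger and M. Gehrke, \emph{Stone duality for spectral sheaves
and the patch monad}, arXiv:2202.00084 (2022).

\bibitem{Be} G. M. Bergman, \emph{Actions of Boolean rings on sets}, Algebra
Universalis \textbf{28} (1991), 153--187.

\bibitem{Bi} G. Birkhoff, \emph{Subdirect unions in universal algebra}, Bull.
Amer. Math. Soc. \textbf{50} (1944), 764--768.

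\bibitem{BS} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal
Algebra}, Springer, 1981.

\bibitem{CHL} K. Cvetko-Vah, J. Hemelaer and L. Le Bruyn, \emph{Duality for
noncommutative frames}, arXiv:1911.12625 (2019).

\bibitem{K} G. Kudryavtseva, \emph{A refinement of Stone duality to skew
Boolean algebras}, Algebra Universalis \textbf{67} (2012), 397--416.

\bibitem{KL} G. Kudryavtseva and M. V. Lawson, \emph{Boolean sets, skew Boolean
algebras and a non-commutative Stone duality}, Algebra Universalis \textbf{75}
(2016), 1--19.

\bibitem{L1} J. Leech, \emph{Skew lattices in rings}, Algebra Universalis
\textbf{26} (1989), 48--72.

\bibitem{L2} J. Leech, \emph{Normal skew lattices}, Semigroup Forum \textbf{44}
(1992), 1--8.

\bibitem{L3} J. Leech, \emph{Noncommutative Lattices: Skew Lattices, Skew
Boolean Algebras and Beyond}, University of Primorska Press, Koper, 2020.

\bibitem{ML} S. Mac Lane, \emph{Categories for the Working Mathematician},
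2nd ed., Springer, 1998.

\bibitem{MM} S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic},
Springer, 1992.

\bibitem{P} H. A. Priestley, \emph{Representation of distributive lattices by
means of ordered Stone spaces}, Bull. London Math. Soc. \textbf{2} (1970),
186--190.

\end{thebibliography}

\end{document}
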